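\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_{t}}
\newcommand{\pa}{\partial_{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vh}{\widehat{v}}
\newcommand{\fh}{\widehat{F}}
\newcommand{\yh}{\widehat{y}}
\newcommand{\xh}{\widehat{\Xi}}
\newcommand{\Th}{\widehat{T}}
\newcommand{\Ph}{\widehat{P}}
\DeclareMathOperator{\cof}{cof}
\numberwithin{equation}{section}

\begin{document}

\title[Stress relaxation with polyconvex entropy]
{A short proof of stability for stress relaxation with polyconvex entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tzavaras introduced a stress relaxation model with an entropy of polyconvex
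type and proved that it converges to polyconvex elastodynamics while the limit
is smooth. We give a short, self-contained proof of this theorem. The entropy
is written as the equilibrium energy plus the amount by which an auxiliary
convex function exceeds its minimum. One elementary inequality for this excess
yields both the coercivity of the relative entropy and the control of the
relaxation error. The outcome is a pointwise differential inequality whose
source term involves only the limit solution, so that no a priori bound on the
relaxation solutions is required.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A body of unit reference density moves according to the balance of momentum
\[
\frac{\partial^{2} y}{\partial t^{2}} = \nabla\cdot S ,
\]
where $y(x,t)\in\R^{d}$ is the position of the particle $x\in\R^{d}$ and $S$
is the Piola--Kirchhoff stress. We write $v=\pt y$ and $F=\nabla y$. In
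hyperelasticity $S$ is the gradient of a stored energy $W(F)$. Frame
indifference is an obstacle to taking $W$ convex, and a standard substitute is
Ball's polyconvexity \cite{Bal77}: $W(F)=\sigma_{E}(\Phi(F))$, where
$\sigma_{E}$ is convex and $\Phi(F)$ is the list of minors of $F$. With
summation over repeated indices, the equations of motion become
\begin{equation}
\label{elas}
\pt v_{i} = \pa\Big(\frac{\partial\sigma_{E}}{\partial\Xi^{A}}(\Phi(F))\,
\frac{\partial\Phi^{A}}{\partial F_{i\alpha}}(F)\Big),
\qquad \pt F_{i\alpha}=\pa v_{i}.
\end{equation}

The relative entropy method of Dafermos \cite{Daf79} and DiPerna \cite{DiP79}
rests on a convex entropy. Qin \cite{Qin98} and Demoulini, Stuart and Tzavaras
\cite{DST01} obtained one for \eqref{elas} by making the minors unknowns of an
enlarged system. This led to convergence of viscous approximations \cite{LT06}
and of variational schemes \cite{MT14}, and to weak-strong uniqueness for
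measure-valued solutions \cite{DST12}. For the method in the setting of
hyperbolic relaxation, see \cite{Tza05,LT06}.

Guided by the enlarged system, Tzavaras \cite{Tza14} proposed the model
\begin{equation}
\label{relax}
\begin{gathered}
\pt v_{i} = \pa\Big(T^{A}\,\frac{\partial\Phi^{A}}{\partial F_{i\alpha}}(F)\Big),
\qquad \pt F_{i\alpha}=\pa v_{i},
\\
\pt\big(T-\nabla\sigma_{I}(\Phi(F))\big)
=-\frac1\eps\big(T-\nabla\sigma_{E}(\Phi(F))\big),
\end{gathered}
\end{equation}
in which a second convex potential $\sigma_{I}$ governs the instantaneous
response. His main result \cite[Theorem 4.1]{Tza14} bounds the relative entropy
between smooth solutions of \eqref{relax} and \eqref{elas} by a multiple of
its initial value plus $O(\eps)$. The proof there, the only one known to us,
has several stages. The model is embedded in an augmented relaxation system.
An entropy $\Psi$ is found by solving a differential inequality, and its
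Hessian is shown to be positive definite. A relative entropy identity is
assembled from two energy balances and an identity for the cross terms, which
must then be rearranged. Finally, the relaxation error is estimated through a
lower bound for the dissipation and an energy bound uniform in $\eps$.

Our aim is a simpler proof of the same theorem. The identity is part of the
statement, so we keep the functional of \cite{Tza14} and the relative entropy
method. The simplification comes from writing
\[
\Psi=\sigma_{E}+R, \qquad R=\phi(\Xi)-\min\phi, \qquad \Xi=\Phi(F),
\]
for a convex function $\phi$ whose gradient at $\Xi$ is the non-equilibrium
stress $p=T-\nabla\sigma_{E}(\Xi)$. This has three consequences.
\begin{itemize}
\item[(i)] A single inequality for $R$, namely \eqref{key}, replaces the
solvability analysis for $\Psi$, the estimate of its Hessian and the estimate
of the dissipation. Joint convexity of $\Psi$ is never used.
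\item[(ii)] The relative entropy is a sum of three nonnegative terms, and the
identity follows by differentiating them. Neither the augmented system nor the
energy balances are needed.
\item[(iii)] The only error term that is not quadratic is the product of $p$
with the rate of change of the minors of the \emph{limit} solution. It is
absorbed pointwise by \eqref{key}, and the uniform energy bound drops out.
\end{itemize}

The tools are classical. The quantity $R$ is the gap in the Fenchel--Young
inequality, and the role of the Legendre transform in $\Psi$ is already pointed
out after Lemma 3.1 of \cite{Tza14}. Related free energies for rate-type
materials appear in \cite{FM87,Tza99,LT06}. Inequality \eqref{key} is a
standard estimate for convex functions with Lipschitz gradient, cf.\
\cite[Theorem 2.1.5]{Nes04}. Differentiating a relative energy and letting
skew-symmetry cancel the leading terms is familiar for Hamiltonian flows
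\cite{GLT17,GKL24}. Every step of the proof is carried out below.

Section \ref{secnull} records two properties of minors. Section \ref{secrel}
treats the entropy and the relative entropy of \eqref{relax}, and Section
\ref{secstab} states and proves the stability theorem.

\section{The null-Lagrangian structure of polyconvex elastodynamics}
\label{secnull}

Let $\Phi(F)\in\R^{N}$ list the minors of $F\in\R^{d\times d}$ of all orders,
with any fixed choice of signs. Thus $\Phi(F)=(F,\cof F,\det F)$ for $d=3$ and
$\Phi(F)=(F,\det F)$ for $d=2$. Let $P_{\alpha}(F)$ be the $N\times d$ matrix
with entries $\partial\Phi^{A}/\partial F_{i\alpha}$. We use two well-known
facts. First, each of these entries is $0$, $\pm1$ or $\pm$ a minor of $F$,
whence
\begin{equation}
\label{affine}
|P_{\alpha}(F)-P_{\alpha}(\fh)|\le c_{d}\,|\Phi(F)-\Phi(\fh)| .
\end{equation}
Second, for $F=\nabla y$ we have Piola's identity
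\begin{equation}
\label{piola}
\pa P_{\alpha}(F)=0 .
\end{equation}
Indeed, the entries of the left side are
$\frac{\partial^{2}\Phi^{A}}{\partial F_{i\alpha}\partial F_{j\beta}}\,
\pa\partial_{\beta}y_{j}$. The first factor is antisymmetric in
$(\alpha,\beta)$, since a determinant is multilinear and alternating in its
rows, and the second factor is symmetric.

Let $(v,F,T)$ be a smooth solution of \eqref{relax} and $(\vh,\fh)$ a smooth
solution of \eqref{elas}, with $F=\nabla y$ and $\fh=\nabla\yh$. Put
\[
\Xi=\Phi(F),\quad P_{\alpha}=P_{\alpha}(F),\qquad
\xh=\Phi(\fh),\quad \Ph_{\alpha}=P_{\alpha}(\fh),\quad
\Th=\nabla\sigma_{E}(\xh).
\]
By \eqref{piola} and the chain rule, the two solutions obey equations of the
same form:
\begin{equation}
\label{form}
\pt v=P_{\alpha}^{\top}\pa T,\quad \pt\Xi=P_{\alpha}\pa v,
\qquad\qquad
\pt \vh=\Ph_{\alpha}^{\top}\pa \Th,\quad \pt\xh=\Ph_{\alpha}\pa \vh .
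\end{equation}

\section{The relaxation model}
\label{secrel}

The hypotheses on $\sigma_{I}\in C^{2}(\R^{N})$ and
$\sigma_{E}\in C^{3}(\R^{N})$ are those of \cite{Tza14}. With
$\Sigma=\sigma_{I}-\sigma_{E}$ and positive constants $\gamma_{I}$,
$\gamma_{v}$, $M$, they read
\begin{gather}
\nabla\Sigma:\R^{N}\to\R^{N}\ \text{is onto},
\tag{h$_0$}\label{h0}\\
\nabla^{2}\sigma_{I}\ge\gamma_{I}\mathbb I>\gamma_{v}\mathbb I
\ge\nabla^{2}\Sigma>0,
\tag{h$_1$}\label{h1}\\
|\nabla^{2}\sigma_{E}|\le M,\qquad |\nabla^{3}\sigma_{E}|\le M .
\tag{h$_2$}\label{h2}
\end{gather}
Condition \eqref{h0} is the standing assumption under which the entropy is
defined in \cite[Section 3.2]{Tza14}. It has no other use here; see Remark
\ref{remh0}. In terms of
\[
\tau=T-\nabla\sigma_{I}(\Xi),\qquad
p=T-\nabla\sigma_{E}(\Xi)=\tau+\nabla\Sigma(\Xi),
\]
the last equation of \eqref{relax} is $\pt\tau=-p/\eps$.

\subsection{Entropy of the relaxation model}

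By \eqref{h0}, \eqref{h1} and the inverse function theorem, $\nabla\Sigma$ is
a $C^{1}$ diffeomorphism of $\R^{N}$. Define
\begin{equation}
\label{defR}
Z=(\nabla\Sigma)^{-1}(-\tau),\qquad
R=\Sigma(\Xi)-\Sigma(Z)+\tau\cdot(\Xi-Z),\qquad
D=p\cdot(\Xi-Z),
\end{equation}
and $\Psi(\Xi,\tau)=\sigma_{E}(\Xi)+R$.

These are the entropy and the dissipation of \cite{Tza14}. Indeed,
$\Psi=\sigma_{I}(\Xi)+\tau\cdot\Xi+G(\tau)$ with
$G(\tau)=-\Sigma(Z)-\tau\cdot Z$. We have $\nabla G=-Z$, and
$\Psi=\sigma_{E}$ when $p=0$, which are the two conditions that determine $G$
there. Moreover $D=p\cdot\nabla_{\tau}\Psi$.

\begin{lemma}
\label{lemgap}
For every $w\in\R^{N}$,
\begin{equation}
\label{key}
p\cdot w-\frac{\gamma_{v}}{2}|w|^{2}\le R\le D .
\end{equation}
Along smooth solutions of \eqref{relax},
\begin{equation}
\label{dR}
\pt R+\frac1\eps D=p\cdot\pt\Xi .
\end{equation}
\end{lemma}

\begin{proof}
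For fixed $\tau$ let $\phi(X)=\Sigma(X)+\tau\cdot X$. Then
$0<\nabla^{2}\phi\le\gamma_{v}\mathbb I$, $\nabla\phi(Z)=0$,
$\nabla\phi(\Xi)=p$ and $R=\phi(\Xi)-\phi(Z)$. Convexity, the minimality of
$Z$ and Taylor's formula give, in this order,
\[
\phi(\Xi)+p\cdot(Z-\Xi)\le\phi(Z)\le\phi(\Xi-w)
\le\phi(\Xi)-p\cdot w+\frac{\gamma_{v}}{2}|w|^{2}.
\]
This is \eqref{key}. When $R$ is differentiated in time, the coefficient of
$\pt Z$ is $-\nabla\phi(Z)=0$. Hence
$\pt R=p\cdot\pt\Xi+(\Xi-Z)\cdot\pt\tau$, which is \eqref{dR}.
\end{proof}

\subsection{Relative entropy}

We abbreviate
\[
u=v-\vh,\qquad \xi=\Xi-\xh,\qquad \theta=T-\Th,\qquad
r=\nabla\sigma_{E}(\Xi)-\nabla\sigma_{E}(\xh)-\nabla^{2}\sigma_{E}(\xh)\,\xi .
\]
The relative entropy and its flux \cite[(4.1), (4.2)]{Tza14} are
\begin{equation}
\label{defer}
e_{r}=\frac12|u|^{2}
+\big[\sigma_{E}(\Xi)-\sigma_{E}(\xh)-\Th\cdot\xi\big]+R,
\qquad f_{\alpha}=\theta\cdot P_{\alpha}u .
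\end{equation}

\begin{lemma}
\label{lemid}
Smooth solutions of \eqref{relax} and \eqref{elas} as in Section
\ref{secnull} satisfy
\begin{equation}
\label{identity}
\pt e_{r}-\pa f_{\alpha}+\frac1\eps D=Q+p\cdot\pt\xh ,
\end{equation}
where
\[
Q=\pa\Th\cdot(P_{\alpha}-\Ph_{\alpha})u
+\theta\cdot(P_{\alpha}-\Ph_{\alpha})\pa\vh+r\cdot\pt\xh .
\]
\end{lemma}

\begin{proof}
The bracket in \eqref{defer} has time derivative
\[
\big(\nabla\sigma_{E}(\Xi)-\Th\big)\cdot\pt\Xi
-\nabla^{2}\sigma_{E}(\xh)\,\xi\cdot\pt\xh
=(\theta-p)\cdot\pt\xi+r\cdot\pt\xh .
\]
Adding \eqref{dR} and the derivative of $\frac12|u|^{2}$, we find
\[
\pt e_{r}+\frac1\eps D=u\cdot\pt u+\theta\cdot\pt\xi+(r+p)\cdot\pt\xh .
\]
By \eqref{form},
\[
\pt u=P_{\alpha}^{\top}\pa\theta+(P_{\alpha}-\Ph_{\alpha})^{\top}\pa\Th,
\qquad
\pt\xi=P_{\alpha}\pa u+(P_{\alpha}-\Ph_{\alpha})\pa\vh .
\]
The first terms on the right contribute
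$\pa\theta\cdot P_{\alpha}u+\theta\cdot P_{\alpha}\pa u$, which equals
$\pa f_{\alpha}$ by \eqref{piola}. The second terms contribute the first two
terms of $Q$.
\end{proof}

Formula \eqref{identity} is the identity \cite[(4.3)]{Tza14}. There the right
side is grouped as $Q_{1}+Q_{2}+Q_{3}+L$, where $Q_{1}$ and $Q_{2}$ are the
first and last terms of $Q$, while
$Q_{3}=(\theta-p)\cdot(P_{\alpha}-\Ph_{\alpha})\pa\vh$ and
$L=p\cdot P_{\alpha}\pa\vh$. The two sums agree because
$\pt\xh=\Ph_{\alpha}\pa\vh$.

\section{Stability theorem}
\label{secstab}

As in \cite{Tza14}, the solutions are defined on $\R^{d}\times[0,t_{*}]$ and
decay fast as $|x|\to\infty$; decay to a constant state of rest is allowed. We
use only the following consequences, all norms being taken over
$\R^{d}\times[0,t_{*}]$:
\begin{equation}
\label{decay}
\fh,\ \nabla\fh,\ \nabla\vh\in L^{\infty},\qquad \nabla\vh\in L^{2},
\qquad f\in L^{1}\ \text{for each fixed }\eps .
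\end{equation}
No uniformity in $\eps$ is assumed. By the chain rule, \eqref{decay} gives
$\nabla\xh\in L^{\infty}$ and $\pt\xh\in L^{\infty}\cap L^{2}$.

\begin{theorem}[{Tzavaras \cite[Theorem 4.1]{Tza14}}]
\label{main}
Assume \eqref{h0}--\eqref{h2}. For $\eps>0$ let
$(v^{\eps},F^{\eps},T^{\eps})$ solve \eqref{relax}, and let $(\vh,\fh)$ solve
\eqref{elas}. Suppose that these solutions are smooth on
$\R^{d}\times[0,t_{*}]$, that $F^{\eps}$ and $\fh$ are gradients, and that
\eqref{decay} holds. Then their relative entropy $e_{r}^{\eps}$ satisfies
\eqref{identity}, and
\begin{equation}
\label{estimate}
\int_{\R^{d}}e^{\eps}_{r}(x,t)\,dx
\le C\Big(\int_{\R^{d}}e^{\eps}_{r}(x,0)\,dx+\eps\Big),
\qquad 0\le t\le t_{*}.
\end{equation}
The constant $C$ depends only on $d$, $t_{*}$, $\gamma_{I}$, $\gamma_{v}$, $M$
and the norms of the limit solution in \eqref{decay}. If
$\int e_{r}^{\eps}(x,0)\,dx\to0$ as $\eps\downarrow0$, then
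\begin{equation}
\label{conv}
\sup_{0\le t\le t_{*}}\int_{\R^{d}}
|v^{\eps}-\vh|^{2}+|F^{\eps}-\fh|^{2}+|\tau^{\eps}-\tau_{\infty}(\fh)|^{2}\,dx
\longrightarrow0,
\end{equation}
where $\tau^{\eps}=T^{\eps}-\nabla\sigma_{I}(\Phi(F^{\eps}))$ and
$\tau_{\infty}(\fh)=-\nabla\Sigma(\Phi(\fh))$.
\end{theorem}

\begin{proof}
We omit the superscript $\eps$. The identity is Lemma \ref{lemid}, and the
estimate comes from two choices of $w$ in \eqref{key}.

The choice $w=p/\gamma_{v}$ gives $R\ge|p|^{2}/(2\gamma_{v})$. Since
$\nabla^{2}\sigma_{E}\ge(\gamma_{I}-\gamma_{v})\mathbb I$ by \eqref{h1},
\begin{equation}
\label{coercive}
e_{r}\ge\frac12|u|^{2}+\frac{\gamma_{I}-\gamma_{v}}{2}|\xi|^{2}
+\frac{1}{2\gamma_{v}}|p|^{2}.
\end{equation}
By \eqref{h2} and \eqref{affine},
\[
|\theta|\le|p|+M|\xi|,\qquad |r|\le\frac M2|\xi|^{2},\qquad
|\pa\Th|\le M|\pa\xh|,\qquad |P_{\alpha}-\Ph_{\alpha}|\le c_{d}|\xi| .
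\]
Therefore $|Q|\le Ke_{r}$, with
$K=c(d,\gamma_{I},\gamma_{v},M)
\big(\|\nabla\vh\|_{\infty}+\|\nabla\xh\|_{\infty}+\|\pt\xh\|_{\infty}\big)$.

The choice $w=\eps\,\pt\xh$ gives
$p\cdot\pt\xh-D/\eps\le\frac12\eps\gamma_{v}|\pt\xh|^{2}$. Thus
\eqref{identity} implies
\begin{equation}
\label{pointwise}
\pt e_{r}-\pa f_{\alpha}\le Ke_{r}+\frac{\eps\gamma_{v}}{2}\,|\pt\xh|^{2}.
\end{equation}
Multiply by $e^{-Kt}$ and integrate over $\{|x|<\rho\}\times(0,t)$. As
$f\in L^{1}$, the lateral boundary term tends to zero along a sequence
$\rho\to\infty$. We obtain
\[
\int_{\R^{d}}e_{r}(x,t)\,dx\le e^{Kt}\Big(\int_{\R^{d}}e_{r}(x,0)\,dx
+\frac{\eps\gamma_{v}}{2}\,\|\pt\xh\|_{L^{2}}^{2}\Big),
\]
which proves \eqref{estimate}. Finally, $|F-\fh|\le|\xi|$ and
\[
|\tau-\tau_{\infty}(\fh)|
=\big|p-\nabla\Sigma(\Xi)+\nabla\Sigma(\xh)\big|\le|p|+\gamma_{v}|\xi| ,
\]
so \eqref{conv} follows from \eqref{coercive} and \eqref{estimate}.
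\end{proof}

\begin{remark}
In \cite{Tza14} the term $L$ is bounded by means of
$\eps\int|\partial\Phi/\partial F\,(F^{\eps})|^{2}dx$, and this is where the
uniform energy estimate enters. On $\R^{d}$ that integral diverges, since
$\partial\Phi/\partial F$ contains an identity block, so the weight
$|\nabla\vh|^{2}$ has to be retained in that step. The grouping in
\eqref{identity} avoids the issue, because it moves the part
$p\cdot(P_{\alpha}-\Ph_{\alpha})\pa\vh$ of $L$ into the quadratic term $Q$.
\end{remark}

\begin{remark}
\label{remh0}
The theorem holds without \eqref{h0} whenever $e_{r}(\cdot,0)$ is defined by
\eqref{defR} and \eqref{defer}, that is, whenever $-\tau(\cdot,0)$ takes values
in $U=\nabla\Sigma(\R^{N})$. The gradient of a differentiable, strictly convex
function on $\R^{N}$ maps $\R^{N}$ bijectively onto the interior of the set
where the conjugate function is finite \cite[Theorem 26.5]{Roc70}. Hence $U$
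is open and convex. The equation for $\tau$ gives
\[
-\tau(x,t)=e^{-t/\eps}\big(-\tau(x,0)\big)
+\frac1\eps\int_{0}^{t}e^{-(t-s)/\eps}\,\nabla\Sigma(\Xi(x,s))\,ds ,
\]
which is an average over a compact subset of $U$. So $-\tau$ stays in $U$, the
point $Z$ is defined and is $C^{1}$ along the solution, and the proof is
unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bal77}
J.M. Ball, Convexity conditions and existence theorems in nonlinear
elasticity, \emph{Arch. Rational Mech. Anal.} \textbf{63} (1977), 337--403.

\bibitem{Daf79}
C.M. Dafermos, The second law of thermodynamics and stability,
\emph{Arch. Rational Mech. Anal.} \textbf{70} (1979), 167--179.

\bibitem{DST01}
S. Demoulini, D.M.A. Stuart and A.E. Tzavaras, A variational approximation
scheme for three-dimensional elastodynamics with polyconvex energy,
\emph{Arch. Rational Mech. Anal.} \textbf{157} (2001), 325--344.

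\bibitem{DST12}
S. Demoulini, D.M.A. Stuart and A.E. Tzavaras, Weak-strong uniqueness of
dissipative measure-valued solutions for polyconvex elastodynamics,
\emph{Arch. Rational Mech. Anal.} \textbf{205} (2012), 927--961.

\bibitem{DiP79}
R.J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws,
\emph{Indiana Univ. Math. J.} \textbf{28} (1979), 137--188.

\bibitem{FM87}
C. Faciu and M. Mihailescu-Suliciu, The energy in one-dimensional rate-type
semilinear viscoelasticity, \emph{Int. J. Solids Structures} \textbf{23}
(1987), 1505--1520.

\bibitem{GKL24}
J. Giesselmann, K. Kwon and M.-G. Lee, Relative entropy technique in terms of
position and momentum and its application to Euler--Poisson system,
arXiv:2401.17651 (2024).

\bibitem{GLT17}
J. Giesselmann, C. Lattanzio and A.E. Tzavaras, Relative energy for the
Korteweg theory and related Hamiltonian flows in gas dynamics,
\emph{Arch. Rational Mech. Anal.} \textbf{223} (2017), 1427--1484.

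\bibitem{LT06}
C. Lattanzio and A.E. Tzavaras, Structural properties of stress relaxation and
convergence from viscoelasticity to polyconvex elastodynamics,
\emph{Arch. Rational Mech. Anal.} \textbf{180} (2006), 449--492.

\bibitem{MT14}
A. Miroshnikov and A.E. Tzavaras, Convergence of variational approximation
schemes for elastodynamics with polyconvex energy, \emph{Z. Anal. Anwend.}
\textbf{33} (2014), 43--64.

\bibitem{Nes04}
Yu. Nesterov, \emph{Introductory Lectures on Convex Optimization}, Kluwer,
Boston, 2004.

\bibitem{Qin98}
T. Qin, Symmetrizing nonlinear elastodynamic system, \emph{J. Elasticity}
\textbf{50} (1998), 245--252.

\bibitem{Roc70}
R.T. Rockafellar, \emph{Convex Analysis}, Princeton University Press,
Princeton, 1970.

\bibitem{Tza99}
A.E. Tzavaras, Materials with internal variables and relaxation to
conservation laws, \emph{Arch. Rational Mech. Anal.} \textbf{146} (1999),
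129--155.

\bibitem{Tza05}
A.E. Tzavaras, Relative entropy in hyperbolic relaxation,
\emph{Commun. Math. Sci.} \textbf{3} (2005), 119--132.

\bibitem{Tza14}
A.E. Tzavaras, Stress relaxation models with polyconvex entropy in Lagrangean
and Eulerian coordinates, arXiv:1402.4206 (2014). An earlier version is the
manuscript \emph{A relaxation theory with polyconvex entropy function
converging to elastodynamics} (2005).

\end{thebibliography}

\end{document}
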